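\documentclass[11pt]{amsart}
\usepackage{parskip,fullpage,amsmath,amssymb,amsthm,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\begin{abstract}
Erd\H{o}s asked how small the area of $\{|p|<1\}$ can be when $p$ is monic of degree $n$ with zeros in the closed unit disc. Krishnapur, Lundberg and Ramachandran placed the minimum between $c/\log n$ and $C/\log\log n$, and Pendyala then showed that its order is $1/\log n$. We give a short, self-contained proof of the sharp two-sided estimate. The upper bound comes from an explicit quadratic recursion. The lower bound comes from the Cauchy--Riemann equations and one integration by parts; the Nazarov--Polterovich--Sodin area theorem is not assumed. We also obtain a stronger form of the comparison between zeros in the disc and zeros on the circle.
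\end{abstract}

\title{On the minimal area of polynomial lemniscates: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The lemniscate of a monic polynomial $p$ is the set $\Lambda_p=\{z\in\C:|p(z)|<1\}$. The problem of minimizing its area, for $p$ of degree $n$ with zeros in the closed unit disc, goes back to Erd\H{o}s \cite{Erdos} and to Erd\H{o}s, Herzog and Piranian \cite{EHP}. For a long time the best estimates were Pommerenke's lower bound of order $n^{-4}$ \cite{Pomm} and Wagner's upper bound of order $(\log\log n)^{-1/2+\delta}$ \cite{Wagner}. In 2025, Krishnapur, Lundberg and Ramachandran \cite{KLR} improved these to $c/\log n$ and $C/\log\log n$. In 2026, Pendyala \cite{Pen} closed the gap by lowering the upper bound. We give a new proof of the combined result, which contains the main theorem of \cite{KLR}.

\begin{theorem*}
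For $n\ge3$, the infimum of the area of $\Lambda_p$, over monic $p$ of degree $n$ with zeros in the closed unit disc, lies between $c/\log n$ and $C/\log n$.
\end{theorem*}

The earlier proof of each bound rests on a substantial outside theorem. The lower bound in \cite{KLR} uses the area theorem for harmonic functions of Nazarov, Polterovich and Sodin \cite{NPS}. The upper bound in \cite{KLR} uses an entire function constructed in \cite{NPS}, and the one in \cite{Pen} uses Gaier's theorem on Faber polynomials. The proof below needs only the Schwarz lemma, Cauchy's estimates and the textbook properties of subharmonic functions listed in Section~\ref{sec:lower}. It is contained in Sections~\ref{sec:upper} and~\ref{sec:lower}.

\medskip
\noindent{\bfseries Notation:} The letters $c,C$ stand for positive absolute constants that may change from line to line. We denote planar Lebesgue measure by $m$, the open unit disc by $\D$ and the unit circle by $\T$.

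\section{Results}

Write $\PP_n(K)$ for the monic polynomials of degree $n$ whose zeros lie in $K$, and put
\[
\kappa_n(K)=\inf\{m(\Lambda_p):p\in\PP_n(K)\}.
\]
We prove the theorem of the introduction in the following form.

\begin{theorem}\label{thm:main}
For every $n\ge3$,
\[
\frac{c}{\log n}\le\kappa_n(\overline\D)\le\kappa_n(\T)\le\frac{C}{\log n}.
\]
\end{theorem}

The middle inequality is trivial. The refined statement \cite[Theorem 1]{KLR} also includes an inequality in the opposite direction, at the price of multiplying the degree by a factor of order $(\log n)^4$. We do not need it for Theorem~\ref{thm:main}, but the same tools show that any integer factor $L\ge2$ will do.

\begin{theorem}\label{thm:compare}
There is $n_0$ such that $\frac13\kappa_{Ln}(\T)\le\kappa_n(\overline\D)$ for all integers $n\ge n_0$ and $L\ge2$.
\end{theorem}

\section{Overview of the main ideas}

\subsection{Overview of the lower bound}
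In \cite{KLR}, zeros close to $\T$ are pushed radially to $\T$, and each of the other zeros is replaced by many points of $\T$. If one looks only at the disc $\frac12\D$, radial pushing works for every zero. What remains is to bound from below the area of $E=\{\Re f<0\}$, where $f$ is a logarithm of the new polynomial. As in \cite{KLR}, the leading coefficient prevents $f$ from being too small.

The required bound, Proposition~\ref{prop:area}, is a version of \cite[Theorem 2.2]{NPS}. The proof in \cite{NPS} passes from growth to sign changes, factors out the zeros of $f$, counts arcs on which $\arg f$ crosses a half-plane, and inducts over annuli. (Wang's recent extension to higher dimensions \cite{Wang} also decomposes into layers.) We keep one idea from \cite{NPS}, that of integrating the derivative of an argument over $E$, but apply it to
\[
V=\log\max(|1+f|,|1-f|).
\]
The circular mean $T$ of $V$ is Cartan's form of the Nevanlinna characteristic of $(1+f)/(1-f)$. The point of this choice is that \emph{exactly half of the flux of $V$ through each circle $|z|=r$ passes through $E$}. Let $M$ be the maximum of $V$ on that circle. A single test function then gives $\int T/M\le Cm(E)$, while convexity bounds $\int M/T$ by the growth of $\log M$. The Cauchy--Schwarz inequality finishes the proof, as in Carleman's method, with $T/M$ in the role of the angular width.

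\subsection{Overview of the upper bound}
The constructions in \cite{Wagner,KLR,Pen} start from a harmonic function that vanishes at $0$ and is positive on most of $\D$. They represent it as the potential of a measure on $\T$ and then discretize that measure. Like Pendyala, we start from a polynomial of degree $e^{C/\delta}$ that equals $1$ at the origin and is small off a corridor of width about $\delta$, and we bound it on $\D$ through a fixed smaller disc. In \cite{Pen} it is a Faber polynomial of a smoothed keyhole domain. Here it is given by a one-line recursion, which is Runge's pole shifting performed by Newton's iteration for a reciprocal.

No measure is needed afterwards. The zeros are placed on $\T$ by the classical formula $z^Nh+h^*$ of Lemma~\ref{lem:circle}. Rubinstein \cite{Rub} used this formula to approximate zero-free functions by polynomials with zeros on $\T$; see also \cite{FG}. The part of the lemniscate outside $\D$ is handled by a variant of the reflection argument of \cite{EHP}.

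\section{Proof of the upper bound in Theorem~\ref{thm:main}}\label{sec:upper}

\begin{lemma}\label{lem:circle}
Let $h(z)=\prod_{j=1}^d(z-a_j)$ with all $|a_j|\le1$, and let $h^*(z)=\prod_{j=1}^d(1-\bar a_jz)$. Then $|h|\le|h^*|$ in $\D$, and $z^Nh+h^*\in\PP_{d+N}(\T)$ for every $N\ge1$.
\end{lemma}

\begin{proof}
The identity
\begin{equation}\label{eq:blaschke}
|1-\bar az|^2-|z-a|^2=(1-|a|^2)(1-|z|^2)
\end{equation}
gives $|h|\le|h^*|\ne0$ for $|z|<1$ and $|h^*|\le|h|\ne0$ for $|z|>1$. Hence $|z^Nh|\ne|h^*|$ off $\T$. The sum is monic because $\deg h^*\le d$.
\end{proof}

\begin{lemma}\label{lem:reflect}
If $q\in\PP_n(\T)$ and $\Lambda_q\subseteq R\overline\D$, then $m(\Lambda_q)\le(1+R^4)\,m(\Lambda_q\cap\D)$. One may always take $R=2$.
\end{lemma}

\begin{proof}
For $\zeta\in\T$ we have $|1/\bar z-\zeta|=|z-\zeta|/|z|$. So the inversion $z\mapsto1/\bar z$ maps $\Lambda_q\setminus\overline\D$ into $\Lambda_q\cap\D$, and it scales area by $|z|^{-4}\ge R^{-4}$. If $|z|\ge2$, every factor of $q$ has modulus at least $1$.
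\end{proof}

\begin{proof}[Proof of the upper bound]
Since $\kappa_n(\T)\le4\pi$, we may assume that $n$ is large. Put
\[
k=\lfloor\tfrac12\log_2n\rfloor,\qquad d=2^k\le\sqrt n,\qquad \delta=\frac{20}{k}\le\frac12,\qquad S=\{z\in\overline\D:|\Im z|\ge\delta\}.
\]

{\bf Step-1}: Let $x_j=4-j\delta/5$, so that $x_0=4$ and $x_k=0$. Define
\[
P_0(z)=\frac z4,\qquad P_{j+1}(z)=\Big(P_j(z)+\frac\delta5\cdot\frac{P_j(z)-1}{z-x_j}\Big)^2.
\]
We claim that $P_j$ is a polynomial of degree at most $2^j$, that $P_j(x_j)=1$, and that $|P_j|\le\frac14$ on $S$. This is clear for $j=0$. If it holds for $j$, then the bracket is a polynomial of degree at most $2^j$. It equals $1$ at $x_{j+1}=x_j-\delta/5$. On $S$ we have $|z-x_j|\ge\delta$, so its modulus is at most $\frac14+\frac15\cdot\frac54=\frac12$. This proves the claim. Thus $P=P_k$ satisfies
\[
\deg P\le d,\qquad P(0)=1,\qquad |P|\le\tfrac14\ \text{ on }S.
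\]

{\bf Step-2}: The set $S$ contains the disc $|z-\frac{3i}4|\le\frac14$, and $|z-\frac{3i}4|\le\frac74$ on $\overline\D$. Cauchy's estimates at $\frac{3i}4$ therefore give $|P|\le\frac14\sum_{j=0}^d7^j\le\frac12\,7^d$ on $\overline\D$. Set
\[
\eps=7^{-d},\qquad g=1+\eps(1-P).
\]
Then $|g|\ge1+\frac34\eps$ on $S$. Also $g(0)=1$, and $|g-1|<1$ on $\overline\D$, so $g$ has no zeros there. Hence $g(z)=\prod_{j=1}^d(1-\bar a_jz)$ for some $a_j\in\D$, possibly zero. That is, $g=h^*$ in the notation of Lemma~\ref{lem:circle}.

{\bf Step-3}: By Lemma~\ref{lem:circle}, $q=z^{n-d}h+g$ belongs to $\PP_n(\T)$. Since $\delta(n-d)\ge cn/\log n$ and $d\le\sqrt n$, we have $(1-\delta)^{n-d}\le\eps/2$ for large $n$. So for $z\in S$ with $|z|\le1-\delta$,
\[
|q(z)|\ge(1-|z|^{n-d})\,|g(z)|\ge(1-\tfrac12\eps)(1+\tfrac34\eps)>1.
\]
Thus $\Lambda_q\cap\D$ is covered by the strip $|\Im z|<\delta$ and the annulus $1-\delta<|z|<1$. Lemma~\ref{lem:reflect} gives $m(\Lambda_q)\le17(4+2\pi)\delta\le C/\log n$.
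\end{proof}

\section{Proof of the lower bound in Theorem~\ref{thm:main}}\label{sec:lower}

Let $V\ge0$ be Lipschitz and subharmonic near $\overline\D$. For $0<r\le1$, let $T(r)$ and $M(r)$ be its mean and its maximum on $r\T$. We use the following standard facts (see \cite[Chapters 2 and 3]{Ransford}).
\begin{enumerate}
\item[(a)] $T$ and $M$ are nondecreasing, and $M$ is a convex function of $\log r$.
\item[(b)] $M(\rho)\le\frac{r+\rho}{r-\rho}\,T(r)$ for $\rho<r$, because $V$ lies below its Poisson integral.
\item[(c)] $\int_\D\nabla V\cdot\nabla\psi\,dm\le0$ for every Lipschitz $\psi\ge0$ vanishing on $\T$. This is the weak form of $\Delta V\ge0$.
\end{enumerate}

\subsection{The area estimate for holomorphic functions}

\begin{proposition}\label{prop:area}
Let $f\not\equiv0$ be holomorphic near $\overline\D$ with $f(0)=0$, and let $E=\{z\in\D:\Re f(z)<0\}$. Then
\[
m(E)\ge\frac{c}{\log\log B},\qquad\text{where}\quad B=\frac{\max_{|z|=1}|f|}{\max_{|z|=1/4}|f|}.
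\]
\end{proposition}

\begin{proof}
By the Schwarz lemma, $B\ge4$. Multiplying $f$ by a positive constant, we may assume that $\max_{|z|=1/4}|f|=1$. Write $f=u+iv$ and define real Lipschitz functions $V,W$ by
\[
V+iW=\log(1+|u|+iv),
\]
with the principal logarithm. Then $V=\max(\log|1+f|,\log|1-f|)$ is subharmonic, and
\[
\tfrac12\log(1+|f|^2)\le V\le\log(1+|f|).
\]
In particular $M(1)\le\log(1+B)$ and $M(\frac14)\ge\frac12\log2>\frac13$, so that $T(\frac12)\ge\frac19$ by (b). On the circle of radius $r_0=\frac1{80}$, the Schwarz lemma gives $V\le|f|\le\frac1{20}$. Therefore
\begin{equation}\label{eq:start}
T(r_0)\le\tfrac12T(s)\qquad\text{for }\tfrac12\le s\le1.
\end{equation}
Put
\[
I=\int_{1/2}^1\frac{T(r)}{M(r)}\,dr,\qquad J=\int_{1/2}^1\frac{M(r)}{T(r)}\,dr.
\]
By Cauchy--Schwarz, $IJ\ge\frac14$. So it suffices to show that $I\le Cm(E)$ and $J\le C\log\log B$.

{\bf Step-1} (half of the flux passes through $E$): Fix $0<r<1$. On $r\T$ the function $u$ is real-analytic and not identically zero, so it has finitely many zeros there. Where $u>0$ we have $V+iW=\log(1+f)$, and where $u<0$ we have $V-iW=\log(1-f)$. The Cauchy--Riemann equations in polar coordinates give $W_\theta=rV_r$ in the first case and $W_\theta=-rV_r$ in the second. Since $W$ is Lipschitz on the circle, $\int_0^{2\pi}W_\theta\,d\theta=0$. Hence $V_r$ has the same integral over the arcs where $u>0$ as over the arcs where $u<0$, and
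\begin{equation}\label{eq:flux}
T'(r)=\frac1{2\pi}\int_0^{2\pi}V_r\,d\theta=\frac1\pi\int_{\{\theta\,:\,re^{i\theta}\in E\}}V_r\,d\theta.
\end{equation}

{\bf Step-2} (the bound for $I$): Consider the radial Lipschitz function
\[
\phi(r)=\int_{\max(r,1/2)}^1\frac{ds}{M(s)},
\]
and let $\|\cdot\|$ be the norm of $L^2(\D)$. Taking $\psi=\phi^2V$ in (c) gives $\|\phi\nabla V\|^2\le2\|\phi\nabla V\|\,\|V\nabla\phi\|$, which is Caccioppoli's inequality. Since $V^2\le M(r)V$ on $r\T$, it follows that
\[
\|\phi\nabla V\|^2\le4\|V\nabla\phi\|^2=4\int_{1/2}^1\int_0^{2\pi}\frac{V^2}{M(r)^2}\,r\,d\theta\,dr\le8\pi I.
\]
Now use, in turn, \eqref{eq:start}, Fubini's theorem, \eqref{eq:flux} and Cauchy--Schwarz:
\[
\frac I2\le\int_{1/2}^1\frac{T(s)-T(r_0)}{M(s)}\,ds=\int_{r_0}^1\phi\,T'\,dr\le\frac1{\pi r_0}\int_E\phi\,|\nabla V|\,dm\le\frac{\sqrt{8\pi I\,m(E)}}{\pi r_0}.
\]
Thus $I\le Cm(E)$.

{\bf Step-3} (the bound for $J$): At a point $r\in(\frac12,1)$ where $M$ is differentiable, put $\lambda=rM'(r)/M(r)\ge0$ and $t=1/(2+2\lambda)$. By (a) and then (b),
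\[
\tfrac12M(r)\le(1-t\lambda)M(r)\le M(re^{-t})\le\Big(1+\frac2{e^t-1}\Big)T(r)\le(5+4\lambda)\,T(r).
\]
So $M/T\le10+8M'/M$ almost everywhere on $(\frac12,1)$. Integrating,
\[
J\le5+8\log\frac{M(1)}{M(1/2)}\le5+8\log\big(3\log(1+B)\big)\le C\log\log B.\qedhere
\]
\end{proof}

\subsection{Application to lemniscates}

Let $a=\rho\zeta$ with $0\le\rho\le1$ and $\zeta\in\T$. Then $|z-\zeta|^2-|z-a|^2=(1-\rho)(1+\rho-2\Re(z\bar\zeta))$, and so
\begin{equation}\label{eq:push}
|z-a|\le|z-\zeta|\qquad\text{whenever }|z|\le\tfrac12(1+|a|).
\end{equation}

\begin{proof}[Proof of the lower bound]
Let $p\in\PP_n(\overline\D)$. Write its zeros as $a_j=|a_j|\zeta_j$ with $\zeta_j\in\T$, and set
\[
f(z)=\sum_{j=1}^n\log\big(1-\bar\zeta_jz/2\big),\qquad|z|<2.
\]
Then $f(0)=0$, and $\log|p(z/2)|\le\Re f(z)$ on $\D$ by \eqref{eq:push}. Hence $\Lambda_p$ contains $\frac12E$, with $E$ as in Proposition~\ref{prop:area}.

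On $\T$ we have $|f|\le n\log2$. The coefficient of $z^n$ in $e^f-1$ has modulus $2^{-n}$, so $|e^f-1|\ge8^{-n}$ at some point of $\frac14\T$. At that point $|f|\ge\log(1+8^{-n})\ge8^{-n}\log2$. Thus $B\le n8^n$, and Proposition~\ref{prop:area} gives
\[
m(\Lambda_p)\ge\tfrac14m(E)\ge\frac c{\log n}.\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Comparison of constraints: proof of Theorem~\ref{thm:compare}}

Let $n$ be large and $\eta=n^{-1/2}$. All $o(1)$ terms below are uniform in $L$. Choose $p\in\PP_n(\overline\D)$ with $m(\Lambda_p)\le\kappa_n(\overline\D)+\eta$. We first find $q\in\PP_{Ln}(\T)$ such that
\begin{equation}\label{eq:inclusion}
\Lambda_q\cap(1-\eta)\D\subseteq\Lambda_p.
\end{equation}

{\bf Case 1}: Every zero of $p$ has modulus greater than $1-\eta$. Push the zeros radially to $\T$, and let $q$ be the $L$th power of the resulting polynomial. Then \eqref{eq:inclusion} follows from \eqref{eq:push}.

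{\bf Case 2}: Some zero $a$ has $|a|\le1-\eta$. Let $h=p^{L-1}$ and $q=z^nh+h^*$, which is in $\PP_{Ln}(\T)$ by Lemma~\ref{lem:circle}. For this $a$ and for $|z|\le1-\eta$, the right side of \eqref{eq:blaschke} is at least $\eta^2\ge|z-a|^2/(4n)$. For the other zeros it is nonnegative. Hence, for such $z$ and large $n$,
\[
|q|\ge|h^*|-|z|^n|h|\ge\Big(\sqrt{1+\tfrac1{4n}}-e^{-\sqrt n}\Big)|h|\ge|p|^{L-1},
\]
which again gives \eqref{eq:inclusion}.

By \eqref{eq:inclusion} and the lower bound in Theorem~\ref{thm:main},
\[
m(\Lambda_q\cap\D)\le\kappa_n(\overline\D)+(1+2\pi)\eta=(1+o(1))\,\kappa_n(\overline\D).
\]
The upper bound and Lemma~\ref{lem:reflect} then show that $m(\Lambda_q)=o(1)$. Suppose that $z\in\Lambda_q$ and $R=|z|>1$. If $|w-1/\bar z|\le(R-1)^2/R$, then for every $\zeta\in\T$,
\[
|w-\zeta|\le\frac{|z-\zeta|+(R-1)^2}{R}\le|z-\zeta|,
\]
because $R-1\le|z-\zeta|$. So $\Lambda_q$ contains a disc of radius $(R-1)^2/R$, which forces $R=1+o(1)$. A second application of Lemma~\ref{lem:reflect} now gives
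\[
\kappa_{Ln}(\T)\le m(\Lambda_q)\le(2+o(1))\,\kappa_n(\overline\D),
\]
and Theorem~\ref{thm:compare} follows.\qed

\end{document}
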